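\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hz}{\widehat{\zeta}}

\title[The single sign hypothesis for elliptic surfaces]{Counterexamples to the single sign hypothesis for zeta integrals on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

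\begin{document}

\begin{abstract}
We disprove Fesenko's single sign hypothesis, which predicts that the fourth logarithmic derivative of the boundary term of the zeta integral on an elliptic surface eventually keeps its sign. Over $\Q$ we derive from the hypothesis a bound on the central $L$-value, and show that a semistable curve of conductor $701$ violates it. Over larger fields we give a counterexample without singular fibres, and prove that for every elliptic curve over $\Q$ the hypothesis contradicts the Riemann hypothesis high enough in a cyclotomic tower. The two counterexamples are unconditional and require no computation of zeros.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns a positivity hypothesis from two-dimensional ad\`elic analysis, which I.~Fesenko proposed as a route to the Riemann hypothesis for zeta functions of elliptic surfaces. We study the residues of the zeta function and show that the hypothesis is false in general. It had been supported by computations and by conditional results, and we know of no earlier counterexample. We first describe our results, and then their relation to the literature.

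Let $E$ be an elliptic curve over a number field $k$, let $\cE$ be a proper regular model of $E$ over $\cO_k$, and let $\zeta_\cE$ be its Hasse zeta function. With the zero section as the only horizontal curve, the zeta integral of $\cE$ evaluates to
\[\cZ(s)=\hz_k(s/2)^2\,c_\cE^{1-s}\,\zeta_\cE(s)^2,\]
where $c_\cE>0$ is a constant. If $f$ is the inverse Mellin transform of $\cZ$, then the {\em boundary term} is $H_\cE(t)=e^{-2t}f(e^{-t})-f(e^t)$. The {\em single sign hypothesis} is the assertion
\begin{equation}
H_\cE^{(4)}(t)\text{ keeps its sign for all sufficiently large }t.\tag{$\ast$}
\end{equation}
In section \ref{section_boundary} we recall what such an assertion says about the poles of $\cZ$.

In section \ref{section_residues} we take $k=\Q$ and assume that the fibres of $\cE$ are irreducible. A suitably normalised square root of $\cZ$ has real residues on the critical line, and from this we show that $(\ast)$ bounds a weighted sum of their squares from above. The residue theorem, together with the positivity of the coefficients of $\zeta_\cE$, bounds the same sum from below. The outcome is an explicit inequality between $L(E,1)$, $L(E,2)$ and the conductor (theorem \ref{theorem_inequality}). In section \ref{section_701} we test it on a particular curve and obtain the following:

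\begin{theorem}\label{theorem_intro_Q}
Let $\cE$ be the minimal regular model over $\Z$ of the curve
\[E:\ y^2+y=x^3-x^2-2x+1,\]
of conductor $701$. Then
\[\liminf_{t\to\infty}\frac{e^tH_\cE^{(4)}(t)}{t}<0<\limsup_{t\to\infty}\frac{e^tH_\cE^{(4)}(t)}{t}.\]
In particular, $(\ast)$ is false for $\cE$.
\end{theorem}

Section \ref{section_number_fields}, which depends only on section \ref{section_boundary}, treats a second obstruction. It comes from the units of $k$, and it can survive many blow-ups of the model.

\begin{theorem}\label{theorem_intro_k}
\begin{enumerate}
\item There is an elliptic curve over $\Q(\sqrt{29})$ having a smooth proper model for which $(\ast)$ is false.
\item Let $E$ be any elliptic curve over $\Q$, let $\cE$ be any proper regular model, and let $p$ be a prime at which $\cE$ is smooth. Let $k_n$ be the layer of degree $p^n$ of the cyclotomic $\Z_p$-extension of $\Q$. For all sufficiently large $n$, if $(\ast)$ holds for $\cE\otimes\cO_{k_n}$, then $L(E/k_n,s)$ has a zero in the interval $(1,2)$.
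\end{enumerate}
\end{theorem}

See theorem \ref{theorem_tower} for a stronger form of (ii).

\subsection{Zeta integrals on elliptic surfaces}
In the method of Iwasawa and Tate, the zeta integral of a number field is the sum of two entire functions and a rational boundary term. Fesenko \cite{Fesenko2008} \cite{Fesenko2010} extended the method to $\cE$. There the boundary term is the Laplace transform of $H_\cE$, and it carries all the poles of $\cZ$. The function $H_\cE$ is asymptotic to a cubic polynomial, which explains the fourth derivative in $(\ast)$.

The hypothesis appears in \cite[\S8]{Fesenko2008} and \cite[\S4.3]{Fesenko2010}; see also \cite{FRS}. Fesenko proved that if $(\ast)$ holds and $L(E,s)$ has no zero in $(1,2)$, then all poles of $\cZ$ in the strip $0<\Re s<2$ lie on the line $\Re s=1$. His ad\`elic construction places some conditions on the singular fibres of the model. These are vacuous in theorem \ref{theorem_intro_k}(i), while the surface of theorem \ref{theorem_intro_Q} has a single singular fibre, with one split node.

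M.~Suzuki \cite{Suzuki} studied the case $k=\Q$ in detail. He expanded $H_\cE^{(4)}$ in Bessel functions, which allows numerical tests for small conductors, and posed the problem of deciding when the sign is eventually constant. He also gave a conditional converse to Fesenko's theorem, deriving $(\ast)$ from the Riemann hypothesis, simplicity of the non-central zeros, and a mean value bound for the reciprocal of the derivative at the zeros. Theorem \ref{theorem_intro_Q} shows that, unless one of these standard assumptions fails for our curve, such a converse cannot cover all models with irreducible fibres and $L(E,1)\neq0$.

\subsection{The classical sign conjectures}
The conjectures of P\'olya and Mertens were also inequalities implying a Riemann hypothesis. A.~E.~Ingham \cite{Ingham} showed that inequalities of this kind force certain trigonometric sums over the zeros to be positive. C.~B.~Haselgrove \cite{Haselgrove}, and A.~Odlyzko and H.~te~Riele \cite{OtR}, then disproved the two conjectures by computing zeros and residues and searching for a point at which the sum has the wrong sign.

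Our proposition \ref{proposition_positive} is a form of the argument of Landau and Ingham. No search is needed afterwards: because $\cZ$ is a square, the phase of the term attached to a zero is a simple function of its ordinate, and one test function makes all these terms negative at once. To bound their size from below we combine a contour integral with the Cauchy--Schwarz inequality, a device used by M.~Milinovich and N.~Ng \cite{MN} for negative moments of $\zeta'(\rho)$.

\subsection{Remaining questions}
Nothing here is evidence against the Riemann hypothesis. Nor do we decide $(\ast)$ over $\Q$ when $L(E,1)=0$ or when $\cE$ has a reducible fibre. In those cases the central pole of $\cZ$ has order at least four, and one expects it to dominate the others. It thus remains possible that every elliptic curve has {\em some} model satisfying $(\ast)$. Under the Riemann hypothesis, theorem \ref{theorem_tower} shows that the number of blow-ups needed can grow at least linearly with the degree of the base field. We also do not know whether there are infinitely many counterexamples over $\Q$.

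\subsection{Notation}
The completed Dedekind zeta function of $k$ is $\hz_k$, and $r_1,r_2$ are the numbers of real and complex places. We write $\hz(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\xi(s)=\frac12s(s-1)\hz(s)$. The $L$-functions of elliptic curves and of newforms of weight two have their centre at $s=1$, and we often use the variable $z=s-1$. The symbol $\int_{(a)}$ denotes integration upwards along the vertical line of real part $a$. The Fourier transform of a finite measure $\nu$ on $\R$ is $\widehat\nu(\gamma)=\int e^{i\gamma u}\,d\nu(u)$.

\section{Boundary terms and their poles}\label{section_boundary}
Here we fix the definitions and translate $(\ast)$ into a statement about poles. Throughout the paper we assume that $L(E,s)$ is a product of $[k:\Q]$ $L$-functions of newforms of weight two. For $k=\Q$ this is the modularity theorem \cite{BCDT}, and it holds in all our other examples.

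\subsection{The boundary term}
Let $J$ be the number of irreducible components of closed fibres of $\cE$ which do not meet the zero section, and let $q_1,\dots,q_J$ be the orders of their fields of constants. Then \cite[\S1.5]{FRS}
\begin{equation}
\zeta_\cE(s)=\frac{\zeta_k(s)\zeta_k(s-1)}{L(E,s)}\prod_{j=1}^J(1-q_j^{1-s})^{-1}.\label{eq_zeta}
\end{equation}
Let $N$ be the norm of the conductor of $E$, put $c_\cE=Nq_1\cdots q_J$, and define $\cZ$ as in the introduction. It is holomorphic for $\Re s>2$, and the gamma factor makes it decay exponentially in each closed vertical strip of that half-plane.

\begin{definition}
For $x>0$ and any $a>2$, put $f(x)=\frac1{2\pi i}\int_{(a)}\cZ(s)x^{-s}\,ds$. The {\em boundary term} of $\cE$ is
\[H(t)=H_\cE(t)=e^{-2t}f(e^{-t})-f(e^t).\]
\end{definition}

\begin{remark}
The function $I(s)=\int_1^\infty f(x)x^{s-1}dx$ is entire, and
\[\cZ(s)=I(s)+I(2-s)+\int_0^\infty H(t)e^{(2-s)t}\,dt\qquad(\Re s>2).\]
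This is Fesenko's decomposition of the zeta integral. In the notation of \cite[\S1]{Suzuki}, our $H^{(4)}(t)$ is a negative constant multiple of $Z_\cE(e^{-t})$. For $k\ne\Q$, other conventions for $\hz_k$ and $c_\cE$ multiply $\cZ$ by $\alpha\beta^s$ with $\alpha,\beta>0$; this has no effect on the arguments of section \ref{section_number_fields}.
\end{remark}

Introduce the meromorphic function
\[G(z)=(z-1)^2\,\hz_k\Bigl(\frac{1+z}2\Bigr)\,c_\cE^{-z/2}\,\zeta_\cE(1+z),\]
so that $G(z)^2=(s-2)^4\cZ(s)$. By (\ref{eq_zeta}), $G$ is holomorphic at $z=1$, and each of its poles in $\Re z>0$ is a zero of $L(E,1+z)$.

\begin{lemma}\label{lemma_laplace}
For any $t_0\in\R$, the integral
\[\int_{t_0}^\infty e^tH^{(4)}(t)\,e^{-zt}\,dt\]
converges absolutely for $\Re z>1$, where it differs from $G(z)^2$ by an entire function.
\end{lemma}
\begin{proof}
Taking $a$ large in the definition of $f$ shows that $f(e^t)$ and its derivatives decay faster than any exponential as $t\to+\infty$. So this part of $H$ contributes an entire function. The other part $H_1(t)=e^{-2t}f(e^{-t})$ satisfies
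\[e^tH_1^{(4)}(t)=\frac1{2\pi i}\int_{(a)}G(z)^2e^{zt}\,dz\]
for every $a>1$, and so $e^tH_1^{(4)}(t)=O_a(e^{at})$ on all of $\R$. Hence the two-sided Laplace transform of $e^tH_1^{(4)}(t)$ converges absolutely for $\Re z>1$, and equals $G(z)^2$ by Fourier inversion. The same bound shows that the integral over $t<t_0$ is entire.
\end{proof}

\subsection{Laplace transforms of positive functions}
The sign condition will be used only through the next result.

\begin{proposition}\label{proposition_positive}
Let $g:[t_0,\infty)\to[0,\infty)$ be continuous and of at most exponential growth. Suppose that $\Phi(z)=\int_{t_0}^\infty g(t)e^{-zt}dt$ continues meromorphically to $\C$, has no pole on $(0,\infty)$, and has a pole of order at most $m$ at $0$, where $m\ge0$.
\begin{enumerate}
\item $\Phi$ has no pole in $\Re z>0$, and its poles on $\Re z=0$ have order at most $m$.
\item For $\gamma\in\R$ put $c(\gamma)=\lim_{\sigma\to0^+}\sigma^m\Phi(\sigma+i\gamma)$. Then $|c(\gamma)|\le c(0)$, and
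\[\sum_{\gamma\in\R}c(\gamma)\widehat\nu(\gamma)\ge0\]
for every finite positive measure $\nu$ for which the sum converges absolutely.
\end{enumerate}
\end{proposition}
\begin{proof}
By Landau's theorem \cite[II.5]{Widder}, the Laplace transform of a non-negative function is singular at its abscissa of convergence, if that is finite. So the integral converges for $\Re z>0$, and $|\Phi(\sigma+i\gamma)|\le\Phi(\sigma)$ for $\sigma>0$. This gives (i) and the bound on $|c(\gamma)|$.

Put $\psi=c\,\widehat\nu$. For a non-empty finite set $F\subset\R$ we have
\[\sum_{\alpha,\beta\in F}\psi(\alpha-\beta)=\lim_{\sigma\to0^+}\sigma^m\int_{t_0}^\infty\!\!\int g(t)e^{-\sigma t}\Bigl|\sum_{\alpha\in F}e^{i\alpha(u-t)}\Bigr|^2d\nu(u)\,dt\ge0.\]
Dividing by $|F|$ gives
\[\sum_\gamma\psi(\gamma)\frac{|F\cap(F+\gamma)|}{|F|}\ge0.\]
The ratios lie in $[0,1]$. Any finite set of real numbers $\gamma$ generates a free abelian group of finite rank, and if $F$ is a large box in this group then the ratios for these $\gamma$ are as close to $1$ as we please. Since $\psi$ is absolutely summable, $\sum_\gamma\psi(\gamma)\ge0$.
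\end{proof}

\section{Residues for surfaces with irreducible fibres}\label{section_residues}
In this section $k=\Q$, and we impose the following conditions:
\begin{enumerate}
\item[(a)] every fibre of $\cE$ is irreducible, so that $J=0$ and $c_\cE=N$;
\item[(b)] $L(E,s)\ne0$ for $1\le s<2$;
\item[(c)] $L(E,1+i\gamma)\ne0$ for real $\gamma$ with $\gamma^2\le3/5$.
\end{enumerate}
Write $L(s)=L(E,s)$ and $\Lambda(s)=N^{s/2}(2\pi)^{-s}\Gamma(s)L(s)$. By (b) we have $L(1)>0$, and so the functional equation reads $\Lambda(2-s)=\Lambda(s)$.

\subsection{Reality of the residues}
We begin by separating from $G$ a factor with an exact symmetry. Put
\[X(z)=\frac{\xi\bigl(\frac{1+z}2\bigr)}{\xi(\frac12)},\qquad Y(z)=X(z)\,N^{-z/2}\,\zeta_\cE(1+z).\]
Then $X$ is even and entire, and
\begin{equation}
G(z)=8\xi(\tfrac12)\,\frac{z-1}{z+1}\,Y(z).\label{eq_G}
\end{equation}
We also set
\[\eta=\frac1{2L(1)},\qquad C=\bigl(8\xi(\tfrac12)\eta\bigr)^2.\]

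\begin{lemma}\label{lemma_Y}
The function $Y$ is odd, and its residue at any simple pole on the imaginary axis is real. It has a simple pole at $0$ with residue $-\eta$, and simple poles at $\pm1$, both with residue $X(1)N^{-1/2}\zeta(2)/L(2)$. Its other poles are zeros of $\Lambda(1+z)$.
\end{lemma}
\begin{proof}
By the duplication formula,
\[\hz(s)\hz(s-1)=4\pi(2\pi)^{-s}\Gamma(s-1)\zeta(s)\zeta(s-1).\]
Hence (\ref{eq_zeta}) gives
\[Y(z)=\frac{\sqrt N}{4\pi}\,X(z)\,\frac{z\,\hz(1+z)\hz(z)}{\Lambda(1+z)}.\]
This locates the poles. It also shows that $Y$ is odd, because $\hz(z)=\hz(1-z)$. Being real on the real axis, $Y$ is therefore purely imaginary on the imaginary axis, and so the residue $\lim_{t\to\gamma}i(t-\gamma)Y(it)$ at a simple pole $i\gamma$ is real. The residues at $0$ and $1$ are read from (\ref{eq_zeta}), using $\zeta(0)=-\frac12$. Finally, an odd function has the same residue at $-1$ as at $1$.
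\end{proof}

In particular $G(z)^2\sim Cz^{-2}$ as $z\to0$. This determines which sign $(\ast)$ would have to give:

\begin{lemma}\label{lemma_limsup}
We have $\limsup_{t\to\infty}e^tH^{(4)}(t)/t\ge C$.
\end{lemma}
\begin{proof}
Otherwise there is $C'<C$ such that $g(t)=C't-e^tH^{(4)}(t)$ is non-negative on some interval $[t_0,\infty)$. By lemma \ref{lemma_laplace}, its Laplace transform differs from $C'z^{-2}-G(z)^2$ by an entire function. By (b), proposition \ref{proposition_positive} applies with $m=2$. But $c(0)=C'-C$ is negative, a contradiction.
\end{proof}

For the rest of the section, suppose that for some $\ep\ge0$ we have
\begin{equation}
e^tH^{(4)}(t)\ge-\ep Ct\quad\text{for all sufficiently large }t.\label{eq_assumption}
\end{equation}
By the previous lemma, $(\ast)$ is the case $\ep=0$.

Apply proposition \ref{proposition_positive} to $g(t)=e^tH^{(4)}(t)+\ep Ct$, with $m=2$. Its Laplace transform is $G(z)^2+\ep Cz^{-2}$ up to an entire function. It follows from part (i), from (\ref{eq_G}), and from the oddness of $Y$ that all poles of $Y$ other than $\pm1$ are simple and lie on the imaginary axis. Let $\Sigma$ be the set of real $\gamma\ne0$ for which $i\gamma$ is a pole of $Y$, and let $y_\gamma\in\R$ be the residue there. The function $c$ of part (ii) vanishes outside $\Sigma\cup\{0\}$, and
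\begin{equation}
c(0)=(1+\ep)C,\qquad c(\gamma)=C\,\frac{y_\gamma^2}{\eta^2}\Bigl(\frac{\gamma+i}{\gamma-i}\Bigr)^2\quad(\gamma\in\Sigma).\label{eq_c}
\end{equation}
In particular the $y_\gamma$ are bounded.

\subsection{An upper bound for the residues}
All our sums over $\Sigma$ will be taken with the weight
\[P(\gamma)=\frac{25}{25+\gamma^2}.\]

\begin{lemma}\label{lemma_count}
We have $\sum_{\gamma\in\Sigma}P(\gamma)\le\frac52\log N$.
\end{lemma}
\begin{proof}
Since $\Lambda(1+z)$ is an even entire function of order one, its Hadamard product gives
\[\frac{\Lambda'}\Lambda(6)=\sum_\rho\Re\frac1{6-\rho},\]
where $\rho$ runs over the zeros of $\Lambda$. All the terms are positive, and $\rho=1+i\gamma$ contributes $P(\gamma)/5$. On the other hand,
\[\frac{\Lambda'}\Lambda(6)=\frac12\log N-\log2\pi+\frac{\Gamma'}\Gamma(6)+\frac{L'}L(6).\]
Here $\log2\pi>1.83$ and $\Gamma'(6)/\Gamma(6)<1.71$, while Hasse's bound gives
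\[\Bigl|\frac{L'}L(6)\Bigr|\le2\sum_{n\ge2}n^{-11/2}\log n<0.05.\]
So $\Lambda'(6)/\Lambda(6)<\frac12\log N$.
\end{proof}

Because $y_\gamma^2$ is positive, (\ref{eq_c}) tells us the argument of $c(\gamma)$. We now choose a measure which turns all these numbers into the left half-plane.

\begin{proposition}\label{proposition_upper}
We have $\sum_{\gamma\in\Sigma}y_\gamma^2P(\gamma)\le\frac{16}{11}(1+\ep)\eta^2$.
\end{proposition}
\begin{proof}
Let $\nu$ be the probability measure $25ue^{-5u}du$ on $[0,\infty)$. Then
\[\widehat\nu(\gamma)=\frac{25}{(5-i\gamma)^2}=P(\gamma)\,\frac{5+i\gamma}{5-i\gamma},\]
and so $\sum c(\gamma)\widehat\nu(\gamma)$ converges absolutely by lemma \ref{lemma_count}. Taking real parts in proposition \ref{proposition_positive}(ii) and using (\ref{eq_c}), we obtain
\[\sum_{\gamma\in\Sigma}y_\gamma^2P(\gamma)R(\gamma)\le(1+\ep)\eta^2,\]
where
\[R(\gamma)=-\Re\left(\Bigl(\frac{\gamma+i}{\gamma-i}\Bigr)^2\,\frac{5+i\gamma}{5-i\gamma}\right)=\frac{\gamma^6+9\gamma^4+111\gamma^2-25}{(1+\gamma^2)^2(25+\gamma^2)}.\]
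Expanding both sides verifies the identity
\[R(\gamma)-\frac{11}{16}=\frac{(\gamma^2-15)^2(5\gamma^2-3)}{16(1+\gamma^2)^2(25+\gamma^2)}.\]
By (c), every $\gamma\in\Sigma$ has $\gamma^2>3/5$, and therefore $R(\gamma)\ge\frac{11}{16}$.
\end{proof}

\subsection{The sum of the residues}
For the lower bound we need the kernel
\[K(u)=\frac1{2\pi i}\int_{(2)}X(z)\,\frac{25}{25-z^2}\,e^{-uz}\,dz\qquad(u\in\R).\]

\begin{lemma}\label{lemma_kernel}
The function $K$ is positive and $K(0)>1.456$. Also $X(1)<1.00584$.
\end{lemma}
\begin{proof}
Riemann's formula \cite[\S10.1]{Titchmarsh} expresses $\xi(\frac12+z)$ as the two-sided Laplace transform of an even, positive, rapidly decreasing function. So $X(z)=\int e^{zw}d\mu(w)$ for a symmetric probability measure $\mu$. For $|\Re z|<5$ we have $25/(25-z^2)=\int\frac52e^{-5|u|}e^{zu}du$. Hence
\[K(u)=\frac52\int e^{-5|u-w|}\,d\mu(w)>0.\]
The values $\xi(1)=\frac12$ and $\xi(\frac12)=0.49712\ldots$ give $X(1)<1.00584$. Since $X(1)=\int\cosh w\,d\mu\ge1+\frac12\int w^2d\mu$, we get
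\[\int|w|\,d\mu\le\Bigl(\int w^2d\mu\Bigr)^{1/2}<\sqrt{0.01168}<0.1081.\]
By Jensen's inequality, $K(0)\ge\frac52e^{-0.5405}>1.456$.
\end{proof}

Write $\zeta_\cE(s)=\sum_{n\ge1}b_nn^{-s}$. As $\zeta_\cE$ is an Euler product over the closed points of $\cE$, we have $b_n\ge0$ and $b_1=1$.

\begin{proposition}\label{proposition_residue_sum}
We have
\begin{multline*}
\sum_{\gamma\in\Sigma}y_\gamma P(\gamma)N^{i\gamma/2}-\eta+\frac{25}{24}X(1)\frac{\zeta(2)}{L(2)}\Bigl(1+\frac1N\Bigr)\\
=\sum_{n\ge1}\frac{b_n}n\bigl(K(\log n)+K(\log(nN))\bigr).
\end{multline*}
\end{proposition}
\begin{proof}
Put $\phi(z)=25N^{z/2}/(25-z^2)$, and integrate $Y\phi$ around the rectangle with vertices $\pm2\pm iT$.

By the standard estimates for the zeros of $L$ \cite[Proposition 5.7]{IK}, there are arbitrarily large $T$ for which $L'/L=O(\log^2T)$ on the segment from $1+iT$ to $3+iT$. On this segment, then, $|1/L|\le\exp(O(\log^2T))$. The two zeta factors of $\zeta_\cE$ grow at most polynomially in $T$, and $X$ decays exponentially. By the symmetries of $Y$, the integrals over both horizontal sides therefore tend to $0$ along these values of $T$.

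By lemma \ref{lemma_Y}, the sum of the residues tends to the left hand side of the proposition. The sum over $\Sigma$ converges absolutely by lemma \ref{lemma_count}, the $y_\gamma$ being bounded. Since $Y$ is odd, the two vertical sides together tend to
\[\frac1{2\pi i}\int_{(2)}Y(z)\bigl(\phi(z)+\phi(-z)\bigr)dz,\]
and the integrand here equals
\[X(z)\,\frac{25}{25-z^2}\,(1+N^{-z})\sum_{n\ge1}\frac{b_n}n\,n^{-z}.\]
The series converges absolutely on $\Re z=2$, and termwise integration gives the right hand side.
\end{proof}

\subsection{The main inequality}
It remains to compare the two estimates.

\begin{theorem}\label{theorem_inequality}
Let $\cE$ satisfy (a), (b) and (c), and suppose that (\ref{eq_assumption}) holds for some $\ep\ge0$. Then
\[1+2L(E,1)\left(1.456-\frac{1.724\,(1+N^{-1})}{L(E,2)}\right)\le\sqrt{\frac{40}{11}(1+\ep)\log N}.\]
In particular, $(\ast)$ implies this inequality with $\ep=0$.
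\end{theorem}
\begin{proof}
By lemma \ref{lemma_kernel}, the right hand side of proposition \ref{proposition_residue_sum} is at least $K(0)>1.456$, and $\frac{25}{24}X(1)\zeta(2)<1.724$. Hence
\[\eta+1.456-\frac{1.724\,(1+N^{-1})}{L(2)}\le\sum_{\gamma\in\Sigma}|y_\gamma|P(\gamma).\]
By the Cauchy--Schwarz inequality, proposition \ref{proposition_upper} and lemma \ref{lemma_count},
\[\Bigl(\sum_{\gamma\in\Sigma}|y_\gamma|P(\gamma)\Bigr)^2\le\frac{16}{11}(1+\ep)\eta^2\cdot\frac52\log N.\]
Now divide by $\eta=1/(2L(1))$.
\end{proof}

\section{The curve of conductor 701}\label{section_701}
Let $E$ be the curve $y^2+y=x^3-x^2-2x+1$. We shall verify conditions (a)--(c) and show that its central value is too large for theorem \ref{theorem_inequality}. Only the primes up to $11$ are needed.

\subsection{The model and its coefficients}
The equation has $c_4=112$, $c_6=-440$ and discriminant $701$, a prime. So $N=701$, and the reduction at $701$ has type $\mathrm I_1$. The Weierstrass model $\cE$ is thus the minimal regular model, and it satisfies (a). Since
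\[\Bigl(\frac{-c_6}{701}\Bigr)=\Bigl(\frac2{701}\Bigr)\Bigl(\frac5{701}\Bigr)\Bigl(\frac{11}{701}\Bigr)=(-1)(+1)(-1)=1,\]
the node is split. The local root numbers at $701$ and at $\infty$ are both $-1$, so $\Lambda(2-s)=\Lambda(s)$.

Write $L(s)=\sum a_nn^{-s}$, and put
\[\lambda=\frac{2\pi}{\sqrt{701}}=0.23731\ldots,\qquad q=e^{-\lambda}=0.78874\ldots.\]
For $p=2,3,5,7,11$ the group $E(\F_p)$ has order $1,2,4,9,12$ respectively. This gives the following table, in which $q^n$ is rounded to four places.
\[\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\\hline
a_n&1&2&2&2&2&4\\
q^n&0.7887&0.6221&0.4907&0.3870&0.3053&0.2408
\end{array}\]
\[\begin{array}{c|cccccc}
n&7&8&9&10&11&12\\\hline
a_n&-1&0&1&4&0&4\\
q^n&0.1899&0.1498&0.1181&0.0932&0.0735&0.0580
\end{array}\]

\begin{lemma}\label{lemma_an}
We have $|a_n|\le n$ for all $n$.
\end{lemma}
\begin{proof}
By multiplicativity we may assume that $n=p^j$ with $j\ge1$. Hasse's bound $|a_{p^j}|\le(j+1)p^{j/2}$ suffices if $p\ge5$, or if $p=3$ and $j\ge2$; and $a_3=2$. At $2$ the eigenvalues of Frobenius are $1\pm i$, so $|a_{2^j}|=|\Im(1+i)^{j+1}|\le2^{(j+1)/2}\le2^j$.
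\end{proof}

Define
\[\theta(y)=\sum_{n\ge1}a_ne^{-\lambda ny},\qquad S_1=\sum_{n\ge1}\frac{a_n}nq^n,\qquad S_2=\sum_{n\ge1}\frac{a_n}{n^2}q^n.\]

\begin{lemma}\label{lemma_sums}
We have $S_1>2.03$ and $1.29<S_2<1.33$. Moreover, $\theta(y)>0$ for all $y\ge1$.
\end{lemma}
\begin{proof}
The terms with $n\le12$ contribute $2.256\ldots$ to $S_1$ and $1.311\ldots$ to $S_2$. By lemma \ref{lemma_an}, the remaining terms contribute at most $q^{13}/(1-q)<0.217$ in absolute value to $S_1$, and less than $0.217/13<0.017$ to $S_2$.

For $y\ge1$ write $e^{-\lambda y}=\tau q$ with $0<\tau\le1$. Discarding the terms with $8\le n\le12$, which are non-negative, we find
\[\theta(y)\ge\tau^6\sum_{n\le6}a_nq^n-\tau^7\Bigl(q^7+\sum_{n\ge13}nq^n\Bigr).\]
The first sum exceeds $5.3$. The bracket equals $q^7+q^{13}(13-12q)/(1-q)^2$, which is less than $3.9$.
\end{proof}

\subsection{The counterexample}
These estimates give all that we need to know about the $L$-function.

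\begin{proposition}\label{proposition_701}
The curve $E$ satisfies (b) and (c). Moreover $L(1)>4$ and $L(2)>1.9$.
\end{proposition}
\begin{proof}
The functional equation is equivalent to $\theta(1/y)=y^2\theta(y)$, and so
\[\Lambda(1+z)=\int_1^\infty\theta(y)(y^z+y^{-z})\,dy.\]
By lemma \ref{lemma_sums} this is positive for real $z$, which proves (b). Termwise integration gives
\[\int_1^\infty\theta(y)\,dy=\frac{S_1}\lambda,\qquad\int_1^\infty\theta(y)(y-1)\,dy=\frac{S_2}{\lambda^2}.\]
Hence $L(1)=\lambda\Lambda(1)=2S_1>4$.

Next, $y^{-1}+y/16\ge\frac12$, that is, $y+y^{-1}\ge\frac{23}{16}+\frac{15}{16}(y-1)$. Since $\theta$ is positive,
\[L(2)=\lambda^2\Lambda(2)\ge\frac{23}{16}\lambda S_1+\frac{15}{16}S_2>\frac{23}{16}(0.237)(2.03)+\frac{15}{16}(1.29)>1.9.\]

Finally, for $y\ge1$ we have $\log^2y\le y+y^{-1}-2\le y-1$, and therefore $2\cos(\gamma\log y)\ge2-\gamma^2(y-1)$. So
\[\lambda^2\Lambda(1+i\gamma)\ge2\lambda S_1-\gamma^2S_2>0.96-1.33\gamma^2,\]
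which is positive for $\gamma^2\le3/5$. This proves (c).
\end{proof}

We can now prove theorem \ref{theorem_intro_Q}, in a more precise form:

\begin{theorem}
Let $\cE$ be as above and let $C=16\,\xi(\frac12)^2/L(E,1)^2$. Then
\[\liminf_{t\to\infty}\frac{e^tH_\cE^{(4)}(t)}t\le-\frac C5,\qquad\limsup_{t\to\infty}\frac{e^tH_\cE^{(4)}(t)}t\ge C.\]
\end{theorem}
\begin{proof}
The second inequality is lemma \ref{lemma_limsup}. If the first were false, then (\ref{eq_assumption}) would hold with $\ep=1/5$, and theorem \ref{theorem_inequality} would apply. By proposition \ref{proposition_701},
\[1.456-\frac{1.724\,(1+1/701)}{L(2)}>0.547,\]
so the left hand side of that theorem exceeds $1+8(0.547)=5.376$. But its right hand side is $\sqrt{\frac{48}{11}\log701}<\sqrt{28.6}<5.35$.
\end{proof}

\section{Elliptic surfaces over number fields}\label{section_number_fields}
We return to a general number field $k$. The factor $\zeta_k(s-1)$ of $\zeta_\cE$ vanishes at $s=1$ to order $r_1+r_2-1$, and so it may remove the central pole altogether. To contradict $(\ast)$ it is then enough to find one other pole.

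\subsection{A criterion}
Let $r$ be the order of vanishing of $L(E,s)$ at $s=1$.

\begin{proposition}\label{proposition_criterion}
Suppose that $r+J<r_1+r_2-1$ and that $L(E,s)$ has no zero in $(1,2)$. Then $(\ast)$ is false for $\cE$.
\end{proposition}
\begin{proof}
By (\ref{eq_zeta}), the order of $\zeta_\cE$ at $s=1$ is $(r_1+r_2-1)-1-r-J\ge0$. So $G$ has no pole on $[0,\infty)$. Assume $(\ast)$, and apply proposition \ref{proposition_positive}(i) to $\pm e^tH^{(4)}(t)$ with $m=0$. By lemma \ref{lemma_laplace}, $G$ has no pole in $\Re z\ge0$. Neither $\zeta_k(s)$ nor the finite product in (\ref{eq_zeta}) vanishes in $\Re s\ge1$. Hence each non-real zero of $L(E,s)$ with $\Re s\ge1$ is a zero of
\[\hz_k(s/2)\,\zeta_k(s-1)\]
of at least the same multiplicity. We show that this product has too few zeros.

We count zeros with $0<\Im s\le T$, with multiplicity, by means of the Riemann--von Mangoldt formula \cite[Theorem 5.8]{IK}. Put
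\[M=\frac{[k:\Q]}{2\pi}\,T\log T.\]
Let $A$ and $B$ be the numbers of zeros of $L(E,s)$ with $\Re s=1$ and with $\Re s>1$. Let $A'$ and $B'$ be the corresponding numbers for $\hz_k(s/2)$. Both sets of zeros are symmetric about the line $\Re s=1$, and so
\[A+2B\sim2M,\qquad A'+2B'\sim M/2.\]

The $L$-function of a newform of weight two has no zero in $\Re s\ge3/2$ \cite{JS}. So only the zeros of $\zeta_k(s-1)$ with $1\le\Re s<3/2$ are relevant. There are none with $\Re s=1$ and $\Im s>0$, and by symmetry about $\Re s=3/2$ there are at most $(\frac12+o(1))M$ others. Therefore $A\le A'$ and $B\le B'+(\frac12+o(1))M$. This gives $A+2B\le(\frac32+o(1))M$, a contradiction.
\end{proof}

\subsection{A smooth surface}
Let $k=\Q(\sqrt{29})$. The cusp forms of weight two, level $29$ and quadratic character are spanned by the newform
\[F=\sum_{n\ge1}a_nx^n=x+\sqrt{-5}\,x^2-\sqrt{-5}\,x^3-3x^4-3x^5+\cdots\]
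and its complex conjugate $\overline F$; here $x$ denotes the usual parameter at the cusp (see \cite[\S7.7]{Shimura} and \cite[newform 29.2.b.a]{LMFDB}). Over $k$, the associated abelian surface is isogenous to the square of an elliptic curve $E$, with
\[L(E,s)=L(F,s)L(\overline F,s)\]
\cite[\S\S7.5, 7.7]{Shimura}, and $E$ has good reduction at every prime \cite{Casselman}. Let $\cE$ be its smooth proper model.

\begin{lemma}
The function $L(F,s)$ has no zero on the positive real axis.
\end{lemma}
\begin{proof}
Put $\theta(y)=\sum a_nx^n$ with $x=e^{-2\pi y/\sqrt{29}}$. For $y\ge1$ we have $0<x<0.312$. Since $|a_n|\le d(n)\sqrt n\le2n$, where $d(n)$ is the number of divisors of $n$,
\[\Bigl|\frac{\theta(y)}x-\bigl(1-3x^3+\sqrt{-5}\,(x-x^2)\bigr)\Bigr|\le\sum_{n\ge5}2nx^{n-1}<0.16.\]
So $\theta(y)/x$ has real part greater than $0.74$, and imaginary part less than $0.65$ in absolute value. Thus $\theta(y)\neq0$ and $|\arg\theta(y)|<\pi/4$, whence
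\[\Re\bigl(\overline{\theta(1)}\,\theta(y)\bigr)>0\qquad(y\ge1).\]

The functional equation has the form $\theta(1/y)=wy^2\,\overline{\theta(y)}$ for a constant $w$, and setting $y=1$ shows that $w=\theta(1)/\overline{\theta(1)}$. The completed $L$-function is therefore given by
\[\overline{\theta(1)}\,\Lambda(F,1+z)=\int_1^\infty\Bigl(\overline{\theta(1)}\,\theta(y)\,y^z+\theta(1)\,\overline{\theta(y)}\,y^{-z}\Bigr)dy.\]
For real $z$ the integrand has positive real part.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem_intro_k}(i)]
For real $s>0$ we have $L(E,s)=|L(F,s)|^2\ne0$ by the previous lemma; in particular $r=0$. As $\cE$ is smooth, $J=0$. Since $r_1+r_2-1=1$, proposition \ref{proposition_criterion} applies.
\end{proof}

\subsection{Cyclotomic towers}
Let $E/\Q$, $\cE$, $p$ and $k_n$ be as in theorem \ref{theorem_intro_k}(ii), and put $\cE_n=\cE\otimes\cO_{k_n}$. This surface is regular, because it is \'etale over $\cE$ away from $p$ and smooth over $\cO_{k_n}$ above $p$. Theorem \ref{theorem_intro_k}(ii) is the case of the following result in which nothing is blown up.

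\begin{theorem}\label{theorem_tower}
There is a constant $D$, depending only on $\cE$ and $p$, with the following property. Let $\cE'$ be obtained from $\cE_n$ by successively blowing up fewer than $p^n-D$ closed points. If $L(E/k_n,s)$ has no zero in $(1,2)$, then $(\ast)$ is false for $\cE'$.
\end{theorem}
\begin{proof}
We have $L(E/k_n,s)=\prod_\chi L(E,\chi,s)$, where $\chi$ runs over the $p^n$ characters of $\operatorname{Gal}(k_n/\Q)$. Each factor is the $L$-function of a newform of weight two, so our standing assumption holds. Since $p\nmid N$, a theorem of D.~Rohrlich \cite{Rohrlich} states that $L(E,\chi,1)\ne0$ for all but finitely many primitive $\chi$ of $p$-power conductor. So the order of vanishing $r$ of $L(E/k_n,s)$ at $s=1$ is bounded independently of $n$.

The reducible fibres of $\cE_n$ lie over a fixed finite set of rational primes. The number of primes of $k_n$ above each of these is bounded, and each fibre has no more components than the corresponding geometric fibre of $\cE$. So $J(\cE_n)$ is bounded as well.

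Choose $D$ with $r+J(\cE_n)\le D-1$ for all $n$. Blowing up a closed point increases $J$ by one, and therefore $r+J(\cE')<p^n-1$. As $k_n$ is totally real of degree $p^n$, the theorem follows from proposition \ref{proposition_criterion}.
\end{proof}

\end{document}
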